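\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}

\title[The numbers of edges of $d$-polytopes]{The numbers of edges of $d$-polytopes\\ with many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The possible pairs $(f_0,f_1)$ of $5$-polytopes are known, and all but three of the missing pairs lie on two lines. We study the missing lines $2f_1-df_0=s$ in every dimension. Two gaps in the values of $s$ were known, both below $2d$. We prove that there is a sequence of gaps whose length has order $\sqrt d$, and we find their exact endpoints. These gaps account for asymptotically all missing lines. The last missing line has $s\sim d^{3/2}/\sqrt2$ for even $d$ and $s\sim d^{3/2}$ for odd $d$. For even $d\le 48$, we determine the pairs $(f_0,f_1)$ up to finitely many.
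\end{abstract}

\maketitle

\section{Introduction}

A first step towards describing the $f$-vectors of convex polytopes is to describe the set
\[
\cE^d=\{(f_0(P),f_1(P)): P \mbox{ is a $d$-polytope}\},
\]
where $f_0$ and $f_1$ count vertices and edges. Every $(v,e)\in\cE^d$ satisfies $\frac d2v\le e\le\binom v2$. Steinitz found $\cE^3$, and Gr\"unbaum showed that only four pairs in this range are missing from $\cE^4$ (see \cite[Chapter 10]{Gr}). In dimension five infinitely many are missing.

\begin{theorem}[Kusunoki--Murai \cite{KM}, Pineda-Villavicencio--Ugon--Yost \cite{PUY2}]
\label{five}
A pair with $\frac52v\le e\le\binom v2$ lies outside $\cE^5$ if and only if $2e-5v\in\{1,2\}$ or it is one of $(8,20)$, $(9,25)$, $(13,35)$.
\end{theorem}

The infinite family here consists of two missing values of the \textit{excess} $\xi(P)=2f_1(P)-df_0(P)$. In \cite{PUY2} it is shown that the excess never lies in $[1,d-3]$. On the other hand, it takes all even values from $d\sqrt d$ on if $d$ is even, and all values from $d\sqrt{2d}$ on if $d$ is odd. Pineda-Villavicencio, Wang and Yost \cite{PWY} found a second gap $[d+3,2d-7]$ and settled the remaining values below $2d-6$. Adiprasito and Avohou \cite{AA} describe $\cE^6$, and the part of $\cE^7$ with excess above $11$. To our knowledge, no value above $2d-7$ had been excluded for large $d$.

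We extend Theorem \ref{five} to all dimensions as follows. Call an integer $s\ge0$ \textit{admissible} if $d$ is odd or $s$ is even. Let $\pi=1$ for even $d$ and $\pi=2$ for odd $d$, and put
\[
a_k=k(d-1)-k^2,\qquad b_k=k(d-1)+k^2.
\]

\begin{theorem}
\label{main}
Let $d\ge4$. There is a set $\cS^d$ of admissible integers such that $\cE^d$ differs from
\[
X^d=\left\{(v,e): v>d,\ e\le\tbinom v2,\ 2e-dv\in\cS^d\right\}
\]
in finitely many points. Let $s$ be admissible, and let $k\ge0$ be the least integer with $s\le b_k$ and $s\equiv kd\pmod 2$.
\begin{itemize}
\item[(i)] If $s<a_k$, then $s\notin\cS^d$.
\item[(ii)] If $s=a_k$ or $s\ge a_k+5k^{3/2}$, then $s\in\cS^d$.
\item[(iii)] If $a_k<s<a_k+2k-4$ and $d\ge4k$, then $s\notin\cS^d$.
\end{itemize}
In cases {\rm(i)} and {\rm(iii)}, a pair with $2e-dv=s$ lies in $\cE^d$ if and only if $v=d+1+k-\pi$ and $e\le\binom v2$.
\end{theorem}

Thus $\cS^d$ is nearly the union of the bands $\{a_k,a_k+2,\dots,b_k\}$, although by (iii) the bands need not be full. For example, no $d$-polytope has $2d+6<\xi<3d-12$. The theorem has the following consequences.

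\begin{corollary}
\label{asymptotic}
Let $\kappa=\sqrt{d/2}$ for even $d$ and $\kappa=\sqrt d$ for odd $d$. There are $\frac23\kappa^3+O(d^{5/4})$ admissible integers outside $\cS^d$, and the largest is $\kappa d+O(d^{5/4})$. The same holds for the admissible integers that are not the excess of any $d$-polytope.
\end{corollary}

\begin{corollary}
\label{small}
If $d$ is even and $6\le d\le48$, then $\cS^d$ is the set of even integers in
\begin{align*}
&\{0,d-2,d\}\cup[2d-6,2d+2]\cup[3d-12,3d+6]\\
&\qquad\cup\{4d-20\}\cup[4d-16,4d+12]\cup\{5d-30\}\cup[5d-24,\infty).
\end{align*}
\end{corollary}

The table lists all missing lines in a few dimensions.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$d$ & admissible integers outside $\cS^d$\\
\hline
$5$ & $1,2$\\
$6$ & $2$\\
$7$ & $1,2,3,4,6$\\
$8$ & $2,4$\\
$9$ & $1,2,3,4,5,6,8,10,11,13$\\
$10$ & $2,4,6,12$\\
$26$ & $2,4,\dots,22,\quad 28,30,\dots,44,\quad 56,58,\dots,64,\quad 86$\\
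\hline
\end{tabular}
\end{center}
\medskip

A threshold of order $d^{3/2}$ also occurs in the work of Bj\"orner and Linusson \cite{BjL} on the numbers of vertices of simple polytopes, which uses the $g$-theorem. Our method is different. We show that, near most of its non-simple vertices, a polytope of small excess coincides with a larger polytope having few vertices. This leads to an exact formula for the excess. The idea of applying the lower bound of \cite{PUY1} to vertex figures comes from \cite{PWY}.

Theorem \ref{main} is not a complete description of $\cE^d$. It leaves $O(d^{5/4})$ values of $s$ undecided, all near the left ends of the bands, and it does not list the finitely many sporadic pairs.

\section{Sufficiency}

Let $d\ge4$. A vertex of a $d$-polytope is \textit{simple} if it has degree $d$. We define $\cS^d$ as the set of excesses of $d$-polytopes having a simple vertex. Truncating a simple vertex raises $f_0$ by $d-1$, preserves the excess, and creates $d$ simple vertices. The constructions below are standard, and similar ones are used in \cite{KM,PUY2,AA}.

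\begin{lemma}
\label{simplicial}
Let $g\ge0$ and $0\le j\le\binom{g+1}2$. There is a $d$-polytope with $d+1+g$ vertices and excess $gd+2j$. If $j\le\binom g2$, it can be chosen to have a simple vertex.
\end{lemma}

\begin{proof}
Take a simplicial polytope with $g$-vector $(1,g,j,0,\dots,0)$, which exists by \cite{BiL}. If $g\ge1$ and $j\le\binom g2$, we may instead take the polytope for $(g-1,j)$ and add a pyramid over a facet.
\end{proof}

\begin{lemma}
\label{sum}
If the $d$-polytopes $P$ and $P'$ have simple vertices, there is a $d$-polytope with $f_0(P)+f_0(P')-2$ vertices and excess $\xi(P)+\xi(P')$. The set $\cS^d$ is closed under addition.
\end{lemma}

\begin{proof}
Form the connected sum of the duals along the simplex facets corresponding to the two simple vertices (see \cite[\S3.2]{RG}), and dualize. These two vertices disappear and the others keep their degrees. If we first truncate a simple vertex of $P$, the result still has a simple vertex.
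\end{proof}

\begin{lemma}
\label{values}
We have $a_k\in\cS^d$ for $0\le k<d$. If $d\ge6$, then $a_k+2k-4\in\cS^d$ for $2\le k<d$.
\end{lemma}

\begin{proof}
Write $\Delta_i$ for the $i$-simplex. The $(d-k-1)$-fold pyramid over $\Delta_1\times\Delta_k$ has excess $a_k$. The product of a square pyramid and a simple $(d-3)$-polytope $G$ has excess $f_0(G)$. If $G$ is $\Delta_{k-2}\times\Delta_{d-k-1}$ with one vertex truncated, then $f_0(G)=(k-1)(d-k)+d-4=a_k+2k-4$. All these polytopes have simple vertices.
\end{proof}

\begin{proposition}
\label{finite}
The sets $\cE^d$ and $X^d$ differ in finitely many points.
\end{proposition}

\begin{proof}
We first show that $(v,e)\in\cE^d$ if $v>d$, $e\le\binom v2$ and $s=2e-dv\ge2d^2$. Let $i\ge0$ be least with $g:=v-d-1-i(d-1)\le s/d$, and write $s=gd+2j$. If $i=0$, then $j\le\binom{g+1}2$ and Lemma \ref{simplicial} applies. Otherwise $g>d$ and $j<\binom d2\le\binom g2$, so we can apply Lemma \ref{simplicial} and truncate $i$ times.

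A polytope with $f_0>\xi$ has a simple vertex. Hence $\cS^d$ contains every admissible $s\ge2d^2$, and each point of $\cE^d\setminus X^d$ has $v\le 2e-dv<2d^2$.

It remains to show that, for fixed $s\in\cS^d$, almost all points of $X^d$ with $2e-dv=s$ lie in $\cE^d$. Start with a polytope of excess $s$ having a simple vertex. Truncation adds $d-1$ vertices, and Lemma \ref{sum} with $P'=\Delta_2\times\Delta_{d-2}$ adds $3d-5$. Both steps preserve the excess and can be repeated. Since $\gcd(d-1,3d-5)=\pi$, we reach every large $v$ with $dv\equiv s\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The case $s=a_k$ is Lemma \ref{values}. Otherwise write $s=kd-2\delta$. Then
\[
-\tbinom k2\le\delta\le\tbinom{k+1}2-\tfrac52k^{3/2},
\]
and $\delta<d$ by the minimality of $k$. If $\delta\le0$, use Lemma \ref{simplicial}.

If $\delta>0$, let $r_0$ be largest with $\binom{r_0+1}2\le\delta$. The remainder is at most $r_0\le k$. By Gauss's theorem on triangular numbers, it equals $\sum_{i=1}^3\binom{r_i+1}2$ with $r_i\ge0$, and then $r_1+r_2+r_3\le\sqrt{6k}$. Also
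\[
k(k-r_0)\ge\tbinom{k+1}2-\tbinom{r_0+1}2\ge\tfrac52k^{3/2}.
\]
Hence $r=r_0+\dots+r_3\le k$. Each $r_i\le\delta<d$, so $s=a_{r_0}+\dots+a_{r_3}+(k-r)d$ lies in $\cS^d$ by the three lemmas above.
\end{proof}

\section{Necessity}

We regard an $n$-polytope as a pointed polyhedral cone of dimension $n+1$. A vertex is an extreme ray, which we denote by any non-zero vector on it. For a face or a non-zero vector $G$, we write $Q/G$ for the image of $Q$ modulo the span of $G$. For a polytope $Q$ and a face $G$, put
\[
x(Q)=f_0(Q)-\dim Q-1,\qquad x_Q(G)=x(Q/G).
\]
For a vertex $u$ we have $x_Q(u)=\deg u-\dim Q$, so $\xi(Q)=\sum_ux_Q(u)$.

We use the following facts without comment. A vertex $u$ has exactly $x(Q)-x_Q(u)$ non-neighbours. If $G\subset F$, then $x_Q(F)\le x_Q(G)\le x(Q)$. A facet misses at most $x(Q)+1$ vertices, and a facet through $u$ misses at most $x_Q(u)+1$ neighbours of $u$.

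A \textit{missing edge} is a pair of non-adjacent vertices. It lies in at most one $2$-face. The number $\mu(Q)$ of missing edges satisfies
\begin{equation}
\label{ximu}
\xi(Q)=x(Q)\big(\dim Q+x(Q)+1\big)-2\mu(Q).
\end{equation}
A face $F$ \textit{covers} $G$ if $G$ is a facet of $F$.

\begin{lemma}
\label{basic}
Let $Q$ be a polytope.
\begin{itemize}
\item[(i)] Let $t,t'$ be common neighbours of two adjacent vertices $u,u'$. If $ut,ut'$ span a $2$-face and $u't,u't'$ span a $2$-face, then $t$ and $t'$ are adjacent.
\item[(ii)] If $u$ is a vertex of a face $G$, then
\[
x_Q(u)\ge x_Q(G)+x_G(u)+\sum_{F\text{ covers }G}\big(x_F(u)-x_G(u)\big),
\]
and every term of the sum is non-negative.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise the two $2$-faces coincide, and $u$ has three neighbours in a polygon.

(ii) There are $\dim Q-\dim G+x_Q(G)$ faces $F$ covering $G$, and any two meet in $G$. Each contains $1+x_F(u)-x_G(u)\ge1$ edges at $u$ that are not in $G$.
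\end{proof}

Part (i) of the next lemma is \cite[Theorem 7]{PUY1}. We derive both parts from Kalai's inequality \cite[Theorem 1.4]{Ka}. It states that an $n$-polytope satisfies
\[
f_1+\sum_F(n_F-3)\ge nf_0-\tbinom{n+1}2,
\]
where $F$ runs over the $2$-faces and $n_F=f_0(F)$.

\begin{lemma}
\label{missing}
Let $Q$ be a polytope and $x=x(Q)$.
\begin{itemize}
\item[(i)] $\mu(Q)\le x(x+1)$.
\item[(ii)] If $I$ is a linearly independent set of vertices, then $\sum_{u\in I}(x-x_Q(u))\le x(x+2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_0$ count the missing edges lying in no $2$-face, so that $\mu(Q)=\mu_0+\frac12\sum_Fn_F(n_F-3)$. Kalai's inequality becomes
\[
2\mu_0+\sum_F(n_F-2)(n_F-3)\le x(x+1),
\]
which gives (i). The sum in (ii) is at most $2\mu_0+\sum_F|I\cap F|(n_F-3)$. For $n_F\ge4$ we have $|I\cap F|\le n_F-2$, unless $F$ is a quadrilateral with three vertices in $I$. Such a quadrilateral is determined by its fourth vertex, which lies in the span of $I$ but not in $I$. There are at most $x$ such vertices, and (ii) follows.
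\end{proof}

By (i) and \eqref{ximu}, an $m$-polytope $R$ with $x=x(R)$ satisfies
\begin{equation}
\label{lower}
\xi(R)\ge x(m-1-x),\qquad \xi(R)+f_0(R)\ge(x+1)(m+1-x).
\end{equation}

The rest of Theorem \ref{main} will follow from the next result.

\begin{theorem}
\label{level}
Let $k\ge1$ and let $P$ be a $d$-polytope with $\xi(P)<a_{k+1}$. Suppose that $d\ge3k+4$, or that $(d,k)=(9,2)$ and $P$ has no vertex of degree $11$. Then $\xi(P)=\ell d-2\delta$ for integers $\ell$ and $\delta$ such that
\begin{itemize}
\item[(i)] $0\le\ell\le k$ and $\delta\le\binom{\ell+1}2$;
\item[(ii)] $\delta\ge-\binom\ell2$, unless $f_0(P)=d+\ell+1$;
\item[(iii)] $\binom{\ell+1}2-\delta$ is zero or at least $\ell-2$.
\end{itemize}
\end{theorem}

Fix such $P$ and $k$. We treat $P$ and its vertex figures together. Either $\varepsilon=0$ and $Q=P$, or $\varepsilon=1$ and $Q$ is a vertex figure of $P$. Put
\[
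n=\dim Q=d-\varepsilon,\quad K=k+1+\varepsilon,\quad M=d-k-2+\varepsilon,\quad D=K+M.
\]
Since $d\ge3k+3$, we have $M\ge K$, $M\ge k+2$ and $M+2\ge2K$.

For any polytope $R$ and face $G$, define \textit{weights}
\[
w(R)=x(R)+\varepsilon,\qquad w_R(G)=x_R(G)+\varepsilon,\qquad W(R)=\sum_{u}w_R(u),
\]
where $u$ runs over the vertices. A face is \textit{positive} if its weight is positive. Since $\xi(P/v)+f_0(P/v)=\sum_ux_P(uv)+x_P(v)+d\le\xi(P)+d$, in both cases we have
\begin{equation}
\label{budget}
W(Q)<KM.
\end{equation}
We often combine this with the fact that $c(D-c)\ge KM$ for $K\le c\le M$. By \eqref{lower},
\begin{equation}
\label{W}
W(R)\ge w(R)\big(D-r-w(R)\big)\qquad\text{if }\dim R=n-r.
\end{equation}
In particular, if $w(R)\ge1$, then $R$ has at least $D-r-w(R)$ positive vertices. By Lemma \ref{missing}(ii), a linearly independent set $I$ of vertices of $R$ satisfies
\begin{equation}
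\label{indep}
\sum_{u\in I}w_R(u)\ge w(R)\big(|I|-x(R)-2+\varepsilon\big).
\end{equation}

Call a vertex of $Q$ \textit{light} if its weight is less than $K$, and \textit{heavy} if its weight exceeds $M$. Let $h$ be the number of heavy vertices.

\begin{lemma}
\label{light}
Every vertex of $Q$ is light or heavy. If $v$ is light and positive, then $w_Q(v)+h<K$.
\end{lemma}

\begin{proof}
Let $c=w_Q(v)$. By \eqref{W}, the edges at $v$ have total weight at least $c(D-1-c)$. Hence $W(Q)\ge c(D-c)$, which proves the first claim. If $v$ is light, the same count gives $W(Q)\ge c(D-c-h)+hM$. This bound increases with $h$ and equals $KM$ for $h=K-c$.
\end{proof}

\begin{lemma}
\label{simplex}
Every light positive vertex $v$ of $Q$ lies in a simplex face with $M+1$ vertices, all of them light.
\end{lemma}

\begin{proof}
Call a face \textit{good} if it is a positive simplex whose vertices are light. Let $U$ be a maximal good face, and suppose that it has $m\le M$ vertices. Put $y=w_Q(U)$, and let $\mathcal F$ be the set of positive faces covering $U$. By \eqref{W}, $|\mathcal F|\ge D-m-y$. By Lemma \ref{basic}(ii),
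\[
W(Q)\ge my+\sum_{F\in\mathcal F}\Big(\sum_{u\in U}x_F(u)+\sum_{u\in F\setminus U}w_Q(u)\Big).
\]
Each term of the outer sum is at least $m$. Indeed, if $F$ is a simplex, its extra vertex is heavy by maximality. Otherwise, since $w_Q(u)\ge1+x_F(u)$, the term is at least $\xi(F)+f_0(F)-m$. This is at least $m$, by \eqref{lower} if $x(F)<m$ and trivially if $x(F)\ge m$. Thus $W(Q)\ge m(D-m)$, and so $m<K$.

Suppose that the lemma fails for $v$. Then every good face through $v$ has fewer than $K$ vertices. Let $c=w_Q(v)$, and let $B$ be the set of light neighbours $b$ of $v$ such that $vb$ is positive. By \eqref{W} and Lemma \ref{light},
\[
\sum_{b\in B}w_Q(vb)\ge c(D-1-c-h)\ge cM.
\]
Hence $|B|\ge M$ and $\sum_{b\in B}w_Q(b)\ge cM$.

Given $b\in B$, extend $vb$ to a maximal good face $U$, and define $y$ and $\mathcal F$ as above. Then $|\mathcal F|\ge M+1-y$. At most $h$ faces in $\mathcal F$ contain a heavy vertex. By Lemma \ref{basic}(ii), $v$ is non-simple in at most $c-y$ of them, and $b$ in at most $w_Q(b)-y$. So at least $M+2-h-c-w_Q(b)$ faces $F\in\mathcal F$ have none of these properties, and none of them is a simplex.

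In such an $F$, let $t$ be the only neighbour of $v$ outside $U$. The $2$-face spanned by $vb$ and $vt$ is not a triangle, for otherwise
\[
F\subset(F+\RR v)\cap(F+\RR b)=\cone(U,t)
\]
would be a simplex. So this $2$-face contains a light positive non-neighbour of $v$. That vertex determines the $2$-face, and hence arises from at most two pairs $(b,F)$. Therefore
\begin{align*}
W(Q)&\ge hM+\sum_{b\in B}w_Q(b)+\frac12\sum_{b\in B}\big(M+2-h-c-w_Q(b)\big)\\
&\ge hM+\tfrac12cM+\tfrac12M(M+2-h-c)\ \ge\ \tfrac12M(M+2)\ \ge\ KM,
\end{align*}
contrary to \eqref{budget}.
\end{proof}

We come to the main definition. Let $R\subset T$ be polytopes of the same dimension. A vertex $u$ of $T$ is \textit{regular} if $u\in R$ and $T/u=R/u$. In that case $u$ is a vertex of $R$, and the faces of $T$ and of $R$ through $u$ have the same spans and weights. Let $\rho(T)$ be the number of positive vertices of $T$ that are not regular. We call $T$ a \textit{model} of $R$ if
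\[
w(T)\ge1\quad\text{and}\quad w(T)+\rho(T)<K.
\]

\begin{lemma}
\label{exist}
Every light positive vertex $v$ of $Q$ is a regular vertex of a model of $Q$.
\end{lemma}

\begin{proof}
Let $U\ni v$ be the simplex given by Lemma \ref{simplex}, which we identify with its set of $m=M+1$ vertices. Let $\lambda=1$ if $(d,k,\varepsilon)=(9,2,0)$, and $\lambda=k$ otherwise. Our hypotheses give $x_Q(u)\le\lambda$ for all light $u$, and
\[
m\ge k+\lambda+3\ge2\lambda+3.
\]
Define
\[
T=\bigcap_{u\in U}(Q+\RR u),
\]
the cone cut out by those facets of $Q$ that meet $U$. It is pointed, each $u\in U$ is a regular vertex, and $T\cap\operatorname{span}U=U$ is a face of $T$. Every facet of $T$ contains a vertex of $U$, and hence misses at most $\lambda+1$ vertices of $U$.

\smallskip
\noindent\textit{Step 1: $T$ has few vertices.}
Let $O$ be the set of vertices of $T$ outside $U$ with a neighbour in $U$. Suppose that $t\in O$ has $p$ neighbours and $q=m-p$ non-neighbours in $U$. Choose a neighbour $u\in U$ and a facet $F$ of $T$ containing $t$ but not $u$. For all but at most $\lambda$ vertices $u'\in U\cap F$, the edges $ut,uu'$ span a $2$-face. This $2$-face meets $F$ in the edge $tu'$. Hence $p\ge m-2\lambda\ge3$.

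By Lemma \ref{basic}(i), each missing edge $tu'$ with $u'\in U$ gives a missing edge of $T/u$ for at least $p-1$ of the neighbours $u\in U$ of $t$. The image of $t$ has at most $\lambda$ non-neighbours in $T/u$. So $(p-1)q\le\lambda p$, that is,
\[
(p-1)(q-\lambda)\le\lambda.
\]
The two factors have sum at least $\lambda+2$, so they cannot both be positive. Thus $q\le\lambda$ and $p\ge m-\lambda$.

Let $N$ be the number of missing edges between $O$ and $U$. Lemma \ref{missing}(i), applied to all $T/u$, gives $N(m-\lambda-1)\le m\lambda(\lambda+1)$. Hence $N<m\lambda$, and some $u\in U$ has fewer than $\lambda$ non-neighbours in $O$. It follows that $|U|+|O|\le n+2\lambda$, so $|O|<n$. The graph of $T$ is $n$-connected by Balinski's theorem \cite[Theorem 3.14]{Zi}. Therefore $U\cup O$ is its whole vertex set, and $x(T)\le2\lambda-1$.

\smallskip
\noindent\textit{Step 2: the irregular vertices.}
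If $t\in O$ lies in $Q$, it is a vertex of $Q$ with more than $\lambda+1$ neighbours in $U$. If it is light, every facet of $Q$ through $t$ therefore meets $U$, and $t$ is regular. So an irregular vertex of $T$ is either a heavy vertex of $Q$ or lies outside $Q$.

To each positive irregular vertex $t$ we assign a set $Z_t$ of vertices of $Q$. If $t\in Q$, let $Z_t=\{t\}$. Otherwise, for each regular neighbour $u$ of $t$, the edge $ut$ contains an edge $uu'$ of $Q$ with $u'$ in the relative interior of $ut$. Let $Z_t$ consist of these $u'$. The sets $Z_t$ are pairwise disjoint and contain no regular vertex. Let $\gamma_t$ be the total weight of $Z_t$ in $Q$.

Put $z=w(T)$, $\rho=\rho(T)$ and $\theta=m-x(T)-2+\varepsilon$. By Step 1, $1\le z\le M$ and $\theta\ge1$. If $t\in Q$, then $\gamma_t>M$. If $t\notin Q$, apply \eqref{indep} in $T/t$ to the images of the neighbours of $t$ in $U$. They are independent because $t\notin\operatorname{span}U$, and there are at least $m-x(T)+x_T(t)$ of them. We obtain $\gamma_t\ge\theta\,w_T(t)$.

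\smallskip
\noindent\textit{Step 3: three estimates for $W(Q)$.}
First, $\gamma_t\ge w_T(t)$ in both cases, so $W(Q)\ge W(T)\ge z(D-z)$. Hence $z<K$. Together with Step 1 this gives $x(T)\le\lambda$, and so $\theta\ge K$.

Second, we now have $\gamma_t\ge K$ for each $t$, and the vertices of $U$ have total weight at least $z\theta$ by \eqref{indep}. Thus $W(Q)\ge(z+\rho)K$, and so $z+\rho<M$.

Finally, suppose that $z+\rho\ge K$. Let $t$ be positive and irregular, with $c=w_T(t)$. If $t\notin Q$, then \eqref{W} for $T/t$ gives $\gamma_t\ge c(D-1-c)-c(\rho-1)$, so
\[
\gamma_t-c\ge c(D-1-c-\rho)\ge D-2z-\rho.
\]
If $t\in Q$, then $\gamma_t-c>M-z\ge D-2z-\rho$ as well. Hence
\[
W(Q)\ge z(D-z)+\rho(D-2z-\rho)=(z+\rho)(D-z-\rho)\ge KM,
\]
contrary to \eqref{budget}. So $T$ is a model.
\end{proof}

\begin{lemma}
\label{unique}
Let $T$ be a model of a polytope $R$ of dimension $n$ or $n-1$.
\begin{itemize}
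\item[(i)] The regular vertices of $T$ have total weight at least $w(T)M$. In particular, at least $M$ of them are positive.
\item[(ii)] A positive regular vertex of $T$ is regular in no other model of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{W}, the total weight is at least $w(T)(D-1-w(T)-\rho(T))$.

(ii) Let $v$ be positive and regular in two models $T$ and $T'$. By \eqref{W}, at least $D-2-w_R(v)$ edges of $R$ at $v$ are positive. Each extends to an edge of $T$ whose other end is positive, and if that end is regular the two edges coincide. The same holds for $T'$. Counting $v$, the number of common regular vertices is therefore at least
\[
D-1-w_R(v)-\rho(T')-\rho(T)\ge M-\rho(T)\ge x(T)+2.
\]
So every facet of $T$ contains a common regular vertex, and its inequality is valid on $T'$. Thus $T'\subset T$, and $T=T'$ by symmetry.
\end{proof}

Regular vertices of models are light. So Lemma \ref{unique} and \eqref{budget} give
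\begin{equation}
\label{few}
h+\sum_Tw(T)<K,
\end{equation}
where $T$ runs over the models of $Q$. The next lemma describes how these models fit together.

\begin{lemma}
\label{quotient}
\
\begin{itemize}
\item[(i)] If $t$ is a positive vertex of a model $T$ of $Q$, then $T/t$ is a model of $Q/t$. Moreover, $T$ is determined by $t$ and $T/t$.
\item[(ii)] If $t$ is a vertex of $Q$, every model of $Q/t$ arises in this way. If $\varepsilon=1$, there is at least one.
\item[(iii)] If $t\notin Q$ is a positive vertex of a model $T$ of $Q$, there is a model $T'$ of $Q$ with vertex $-t$ and $T'/t=T/t$. The pair $(T,T')$ determines $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A regular neighbour of $t$ maps to a regular vertex of $T/t$. Hence $\rho(T/t)\le\rho(T)$, and $T/t$ is a model. By \eqref{W}, at least $D-1-w(T)-\rho(T)\ge M$ positive vertices of $T/t$ come from regular vertices of $T$.

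Let $T'$ be a model with vertex $t$ and $T'/t=T/t$. As $M>\rho(T')$, some positive vertex of $T/t$ comes from regular vertices $u$ of $T$ and $u'$ of $T'$. After scaling, $u'=u+\alpha t$. Since $u'\in Q\subset T$ we have $\alpha\ge0$, and by symmetry $\alpha=0$. Lemma \ref{unique}(ii) gives $T=T'$.

For (ii) and (iii) we use the following claim. \textit{Let $u_iu_i'$ $(1\le i\le K)$ be distinct positive edges of $Q$, and let $t$ be a vector with $u_i'\in\cone(u_i,t)$ for all $i$. Then some $u_i$ is a regular vertex of a model having $u_it$ as an edge.}

By Lemma \ref{exist} and \eqref{few}, some model $T$ has more than $w(T)$ of the $u_i$ as regular vertices, say $u_1,\dots,u_r$. For $i\le r$, extend $u_iu_i'$ to an edge $u_it_i$ of $T$. Suppose that no $t_i$ is the ray $t$. Then no $t_i$ lies in $\RR t$, because $t_i$ and $t$ are on the same side of $\RR u_i$. The planes spanned by these edges meet pairwise in $\RR t$. So $u_1t_1$ and $u_it_i$ are opposite sides of a convex quadrilateral for each $i\ge2$, and the edges are pairwise disjoint. Thus $u_1$ has at least $r-1\ge w(T)$ non-neighbours in $T$. This is impossible, as $u_1$ is positive. The claim follows.

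(ii) A model $S$ of $Q/t$ has at least $K$ positive regular vertices, which correspond to positive edges $u_it$ of $Q$. The claim gives a model $T$ such that $T/t$ and $S$ share a positive regular vertex. Hence $T/t=S$. If $\varepsilon=1$, the claim applies to any $K$ edges at $t$.

(iii) As in (i), there are $K$ positive edges $u_i't$ of $T$ with $u_i'$ regular. They contain edges $u_i'u_i$ of $Q$, and $u_i'\in\cone(u_i,-t)$ because $t\notin Q$. The claim gives a model $T'$ with vertex $-t$ such that $T'/t$ and $T/t$ share a positive regular vertex. Hence they are equal.

If $t'$ is another vertex of $T$, some facet inequality of $T$ vanishes on $t$ and not on $t'$. This inequality is valid on $T'$, so $-t'\notin T'$.
\end{proof}

Call $T$ and $T'$ \textit{adjacent} in the situation of (iii), and put $x(T,T')=x(T/t)$. This defines a simple graph $H(Q)$ on the models of $Q$. Its edges at $T$ correspond bijectively to the positive vertices of $T$ outside $Q$.

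\begin{proof}[Proof of Theorem \ref{level}]
We speak of $0$-models and $1$-models according to the value of $\varepsilon$. For a vertex or an edge $G$ of $P$, let $y(G)+1$ be the number of $1$-models of $P/G$. Let $\eta(v)$ be the number of edges of $H(P/v)$.

By Lemma \ref{quotient}, an edge $e\ni v$ of $P$ is a vertex of exactly $y(e)+1$ of the $1$-models $S$ of $P/v$, and $0\le y(e)\le y(v)$. Each $S$ has $d+x(S)$ vertices. Counting the vertices of all $S$ gives
\[
\sum_S\big(d+x(S)\big)=\sum_{e\ni v}\big(y(e)+1\big)+2\eta(v),
\]
that is,
\begin{equation}
\label{vertex}
x_P(v)=y(v)d+\sum_Sx(S)-\sum_{e\ni v}y(e)-2\eta(v).
\end{equation}

The $1$-models of $P/v$ with $x(S)\ge1$ are exactly its $0$-models. Indeed, they are $0$-models by definition. Conversely, a $0$-model has a regular vertex $u$ with $1\le x_{P/v}(u)\le k$. This vertex is regular in a $1$-model by Lemma \ref{exist}, and the two models agree by Lemma \ref{unique}(ii).

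Let $T$ run over the $0$-models of $P$, and $TT'$ over the edges of $H(P)$. Lemma \ref{quotient} now gives
\[
\sum_v\sum_Sx(S)=\sum_T\ \sum_{\substack{t\text{ vertex of }T\\ t\in P}}x_T(t)=\sum_T\xi(T)-2\sum_{TT'}x(T,T').
\]
Summing \eqref{vertex} over $v$ and using \eqref{ximu}, we obtain $\xi(P)=\ell d-2\delta$, where
\begin{align*}
\ell&=\sum_Tx(T)+\sum_vy(v),\\
\delta&=\sum_T\Big(\mu(T)-\tbinom{x(T)+1}2\Big)+\sum_v\eta(v)+\sum_{TT'}x(T,T')+\sum_ey(e).
\end{align*}
Call the models $T$, and the vertices $v$ with $y(v)\ge1$, the \textit{parts} of $P$. Let $r_1,r_2,\dots$ be their \textit{sizes} $x(T)$ and $y(v)$. Then
\begin{equation}
\label{split}
\tbinom{\ell+1}2=\sum_i\tbinom{r_i+1}2+\sum_{i<j}r_ir_j.
\end{equation}

(i) A part contributes at most $\binom{r_i+1}2$ to the first two sums in $\delta$, by Lemma \ref{missing}(i) or because $H(P/v)$ has $y(v)+1$ nodes. A pair of parts contributes at most $\min(r_i,r_j)$ to the last two sums. Hence $\delta\le\binom{\ell+1}2$, that is, $\xi(P)\ge\ell(d-1-\ell)$.

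To conclude that $\ell\le k$, it now suffices to show that $\ell<d-k-2$. If $v$ is light, then $P/v$ is its own unique $1$-model. So a vertex with $y(v)\ge1$ is heavy. By Lemma \ref{unique}, it satisfies $d+x_P(v)\ge(y(v)+1)(d-k-1)$, and so $x_P(v)\ge(k+1)y(v)$. The regular vertices of $T$ are light and have total weight at least $(k+1)x(T)$. Therefore $(k+1)\ell\le\xi(P)<(k+1)(d-k-2)$.

(ii) Suppose that $\delta<-\binom\ell2$. By \eqref{split},
\[
\sum_T\mu(T)+\sum_v\tbinom{y(v)+1}2+\sum_{TT'}x(T,T')+\sum_{i<j}r_ir_j<\ell.
\]
In particular $\ell\ge1$. The last sum is at least $\ell-r_i$ for each $i$. So every part is a model $T$ with $\mu(T)<x(T)$, and all vertices of such a model are positive. If there are two or more parts, the last sum is at least $\ell-1$. Hence $H(P)$ has no edges. Thus all vertices of each $T$ lie in $P$. So $P$ is its own only model, and $\ell=x(P)$.

(iii) Suppose that $\sigma=\binom{\ell+1}2-\delta$ satisfies $0<\sigma<\ell-2$. We compare $\delta$ with \eqref{split} term by term, as in (i). A model and a vertex contribute nothing to $\delta$ as a pair, so $\sigma\ge\ell-1$ if parts of both kinds occur. If $r_1$ is the largest size, then $\sigma\ge(r_1-1)(\ell-r_1)$, so $r_1\in\{1,\ell\}$. Four cases remain.

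Call a graph \textit{diamond-free} if any two common neighbours of two adjacent nodes are adjacent. Suppose such a graph has $N$ nodes, two of which are non-adjacent and have $i$ common neighbours. Then it has at least $1+(N-2-i)+\binom i2\ge N-2$ non-edges. So $\sigma$ cannot be the number of non-edges of a diamond-free graph with at least $\ell$ nodes.

\smallskip
(a) \textit{The only part is a model $T$.} Here $\sigma=\ell(\ell+1)-\mu(T)$. By \cite[\S5]{PUY1}, for $4\le j\le d$, a $d$-polytope with $d+j$ vertices has either the minimum number $\binom{d+j}2-j(j-1)$ of edges or at least $j-3$ more. Taking $j=\ell+1$ gives a contradiction.

\smallskip
(b) \textit{The only part is a vertex $v$.} As $P$ has no $0$-model, the $\ell+1$ models of $P/v$ are simplices, and $\sigma$ counts the non-edges of $H(P/v)$. Consider each model as its set of facet half-spaces. Every facet misses just one vertex, and that vertex is positive. So by Lemma \ref{quotient}(i) and (iii), two models are adjacent exactly when they share all but one facet, and no third model has all these shared facets. A common neighbour of two adjacent models is thus obtained by deleting one facet from their union. Hence $H(P/v)$ is diamond-free.

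\smallskip
(c) \textit{The parts are $\ell$ vertices.} For each of them, $P/v$ has two models, both simplices. Neither equals $P/v$, so they are adjacent and $\eta(v)=1$. Their vertices can be written as $t,u_1,\dots,u_{d-1}$ and $-t,u_1',\dots,u_{d-1}'$, with $u_i'\in u_i+\RR_{\ge0}t$, and $P/v$ is generated by the $u_i$ and $u_i'$. So $P/v$ is an iterated pyramid over a prism, and is not a simplex. Its non-simple vertices are the apices $u_i=u_i'$.

It follows that an edge $e\ni v$ has $y(e)=1$ exactly when $x_P(e)>0$, and that any two such edges span a $2$-face $F$ with $x_P(F)>0$. By Lemma \ref{basic}(i), the edges with $y(e)=1$ form a diamond-free graph on the $\ell$ parts. It has $\sigma$ non-edges.

\smallskip
(d) \textit{The parts are $\ell$ models with $d+2$ vertices.} The vertices of such a model satisfy a unique linear relation. Its positive and negative sides have at least two elements each, and the missing edges are the sides of size two. Passing to the figure of a positive vertex deletes that vertex from the relation. Call a model \textit{square} if $\mu=2$. It is then an iterated pyramid over a quadrilateral, and its positive vertices are the apices. Call their span the \textit{axis}.

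Let $T'$ be a square neighbour of $T$, attached at the vertex $t$ of $T$. The axis of $T'$ is spanned by $t$ and the vertices of $T$ not occurring in the relation. If $T$ is not square, then $t$ occurs in the relation. So adjacent square models have equal axes, while the square neighbours of a non-square model have distinct axes and are pairwise non-adjacent.

Suppose that $g<\ell$ models are square, and that $i$ of them are adjacent to a given non-square model. Then $\sigma\ge(\ell-g)+(g-i)+\binom i2\ge\ell-1$. Hence all models are square, and $\sigma$ counts the non-edges of $H(P)$. This graph is connected, since $\sigma<\ell-1$. So all models share their axis and the four facets containing it. Every other facet misses just one vertex, which is positive. As in (b), $H(P)$ is diamond-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (iii)]
Let $P$ be a $d$-polytope of excess $s$. We first show that Theorem \ref{level} applies and gives $\ell<k$.

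In case (iii), parity forces $k\ge4$. So $d\ge4k$ gives $d\ge3k+4$ and $s<a_{k+1}$. Theorem \ref{level} applies, and its part (iii) excludes $\ell=k$.

In case (i) we have $s>0$, so $s\ge d-2$ by \cite[Theorem 3.3]{PUY2}. Hence $k\ge2$ and $(d,k)\ne(5,2)$. The inequality $b_{k-\pi}+4\le a_k$ gives $d\ge2k^2-2k+6$ for even $d$, and $d\ge k^2-2k+5$ for odd $d$. Thus $d\ge3k+1$ and Theorem \ref{level} applies with $k-1$ in place of $k$, except possibly when $(d,k)=(9,3)$ and $s\in\{11,13\}$.

In that case we must show that no vertex has $x_P(v)=2$. If one does, then $\xi(P/v)$ is even and $10\le\xi(P/v)\le s-2$. So $s=13$ and $\xi(P/v)=10$. By the equality case of \cite[Theorem 7]{PUY1}, $P/v$ is the $5$-fold pyramid over a triangular prism. Thus five edges $e\ni v$ have $x_P(e)=2$ and the others have $x_P(e)=0$. A vertex with $x_P=3$ would force $s\ge15$. So $P$ has six vertices with $x_P=2$ and one further non-simple vertex $u$, with $x_P(u)=1$. By \eqref{lower}, at least six edges $e\ni u$ have $x_P(e)=1$. One of them must be $uv$, a contradiction.

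So in all cases $s=\ell d-2\delta$ with $\ell<k$. The minimality of $k$ gives $s>b_\ell$, that is, $\delta<-\binom\ell2$. Hence $f_0(P)=d+\ell+1$. Then $s\le\ell(d+\ell+1)\le b_{\ell+\pi}$, which forces $\ell=k-\pi$. The line $2e-dv=s$ therefore contains at most one point of $\cE^d$, and $s\notin\cS^d$. Conversely, if $v=d+1+k-\pi$ and $e\le\binom v2$, then $k>\pi$ and $s>b_{k-\pi}$, so Lemma \ref{simplicial} gives $(v,e)\in\cE^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymptotic}]
The values of $s$ belonging to a given $k\ge\pi$ are the integers of one parity in $(b_{k-\pi},b_k]$, and
\[
a_k-b_{k-\pi}=2(\kappa^2-k^2)+O(k).
\]
By Theorem \ref{main}, the number of these values outside $\cS^d$ is $\max(\kappa^2-k^2,0)+O(k^{3/2})$. It is zero for $k\ge\kappa+C\sqrt\kappa$, where $C$ is an absolute constant. At least $\kappa^2-k^2-O(k)$ of the values are not the excess of any $d$-polytope, and this bound is positive for $k\le\kappa-C$. Summing over $k$ gives the count, and $b_k=kd+O(k^2)$ gives the largest value.
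\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Let $I_k=\{\delta: kd-2\delta\in\cS^d\}$. For $2\le k\le5$ and any $d\ge6$, Section 2 shows that $I_k$ contains $[-\binom k2,0]$, the set $I_{k-1}+\{0,1\}$, and the numbers $\binom k2+2$ and $\binom{k+1}2$. Starting from $I_1\supset[0,1]$, we get
\[
I_2\supset[-1,3],\quad I_3\supset[-3,6],\quad I_4\supset[-6,8]\cup\{10\},\quad I_5\supset[-10,12]\cup\{15\}.
\]
For even $d\le48$, adding multiples of $d-2$ to the even numbers in $[5d-24,5d+20]$ gives all larger even numbers. The even numbers not listed are excluded by Theorem \ref{main}(i) and (iii). Here $d\ge4k$ holds automatically in (iii), since $b_{k-1}<a_k+2k-4$ means $d>2k^2-4k+6$.
\end{proof}

The rows $d=7$ and $d=9$ of the table follow in the same way from $I_1$, $I_2$, $I_3$ and Theorem \ref{main}(i).

\end{document}
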